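\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\mathsf d}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The Schelling model with Glauber and Kawasaki dynamics:\\ hydrodynamic limit for arbitrary neighborhoods and all times}
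\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schelling model with spontaneous flips and fast stirring. Barret and Torri proved that, for neighborhoods of logarithmic size and regular initial profiles, it follows a reaction-diffusion equation with a discontinuous reaction term during a short time. We treat growing neighborhoods of any size and shape and any initial law with a measurable profile, on the torus and on $\bbZ^d$. The hydrodynamic limit holds exactly as long as the limit equation has a unique solution. This is the case for all times for generic profiles, but we exhibit a smooth regular profile for which the limit breaks down in finite time. We also determine which solution the particle system selects when it starts from independent types at the threshold density. The answer involves a new critical value of the tolerance, at which it depends on the arithmetic of the neighborhood size.
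\end{abstract}

\section{Introduction}

In Schelling's model \cite{Sch}, agents of two types occupy the sites of a grid. An agent is content when the proportion of its neighbors sharing its type is at least a tolerance $T$. Barret and Torri \cite{BT} studied a noisy version on a discrete torus of side $N$. A discontented agent changes type at rate one if this makes it content, every agent changes type at rate $\beta$, and adjacent agents are exchanged at a rate of order $N^2$.

For a fixed neighborhood this is one of the systems of De Masi, Ferrari and Lebowitz \cite{DFL}, and the density solves a reaction-diffusion equation with a polynomial reaction term. When the number $K_N$ of neighbors diverges, the reaction term develops jumps and the equation may have several solutions. In this regime \cite[Theorem 3.1]{BT}, which to our knowledge is the best result available, gives the hydrodynamic limit under four restrictions:
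\begin{enumerate}
\item the neighborhood has diameter $O((\log N)^{1/d})$, and is one-sided if $d=1$;
\item the initial law has relative entropy $O(N^{d-\eps})$ with respect to a product measure;
\item the initial profile is $C^{1,1}$ and meets the levels of the jumps transversally;
\item time is restricted to a short interval.
\end{enumerate}
Barret and Torri conjecture that their theorem also holds on $\bbZ^d$. They also ask whether the empirical measure converges when the equation has several solutions.

Our main result (Theorem \ref{thm:main}) removes the first two restrictions, covers $\bbZ^d$, and replaces the last two by a necessary and sufficient condition: the limit holds up to the time $\tau_*(u_0)$ at which the minimal and maximal solutions separate, and not beyond. Theorem \ref{thm:time} shows that $\tau_*(u_0)=\infty$ for generic profiles $u_0$, with no regularity or transversality requirement. One might hope that restriction 4 can simply be deleted from the theorem of \cite{BT}. Theorem \ref{thm:time} shows that this is false.

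We then turn to the example of non-uniqueness given in \cite{BT}, the constant profile at a threshold. Theorem \ref{thm:select} shows that each of the three solutions listed there is selected by the particle system for suitable parameters. It also shows that, even from an i.i.d.\ initial configuration, the empirical measure may have no limit.

Holden and Sheffield \cite{HS} obtained a scaling limit for a Schelling model with macroscopic neighborhoods and without stirring. Parabolic equations with a Heaviside source, and their lack of uniqueness, have a long history, see \cite{FN,GH} and the recent paper \cite{AB}. For finite-dimensional Markov chains, discontinuous drifts are known to lead to differential inclusions \cite{GG}.

\medskip
The logarithmic restriction in \cite{BT} comes from a Gronwall estimate for the relative entropy. We use instead the mild form of the microscopic equation, a classical device for reaction-diffusion particle systems, see e.g.\ \cite{Bl}. The key observation is that the martingale in this equation, averaged over \emph{any} set of $K$ sites, has variance $O(1/K)$. No block estimate is then needed. Generic uniqueness follows from a strict comparison principle, by the counting argument used for the non-fattening of level set flows \cite{Il}. The selection theorem requires an estimate at the scale of the central limit theorem. We obtain it by interpolating between the stirring process and product measures.

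\section{The model}

\subsection{Configurations}
We treat two settings together: $\Lambda_N=(\bbZ/N\bbZ)^d$ with $\bbX=\bbT^d$, and $\Lambda_N=\bbZ^d$ with $\bbX=\bbR^d$. Let $\cV_N\subset\Lambda_N\setminus\{0\}$ be a set of $K=K_N<\infty$ sites. For $\eta\in\{0,1\}^{\Lambda_N}$ put
\[
\rho_i(\eta)=\frac1{K}\sum_{j\in\cV_N}\eta_{i+j},\qquad
r_i(\eta)=\eta_i\rho_i(\eta)+(1-\eta_i)(1-\rho_i(\eta)).
\]
Fix $T\in[0,1]$ and $\alpha,\beta>0$. We use throughout the notation
\[
p_0=\min(T,1-T),\qquad \theta=1-p_0,\qquad D=2\alpha,\qquad \lambda=1+2\beta,\qquad p^\ell=\beta/\lambda .
\]

\subsection{Infinitesimal generator}
The process $\eta(t)$ has generator
\[
\mathcal L_NF(\eta)=\sum_{i}\big(\beta+\ind{r_i<T,\;r_i\le 1-T}\big)\big(F(\eta^i)-F(\eta)\big)
+DN^2\sum_{\{i,j\}:\,|i-j|=1}\big(F(\eta^{ij})-F(\eta)\big),
\]
where $\eta^i$ is $\eta$ flipped at $i$, and $\eta^{ij}$ is $\eta$ with the values at $i$ and $j$ exchanged. On $\bbZ^d$ this is a finite-range system, so it is well defined \cite{Li}.

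The Schelling rate equals $(1-\eta_i)c_i^++\eta_ic_i^-$, where
\[
c_i^-=\ind{\rho_i<T,\;\rho_i\le1-T},\qquad c_i^+(\eta)=c_i^-(1-\eta).
\]
Let $H$ be the Heaviside graph: $H(x)=\{0\}$ for $x<0$, $H(0)=[0,1]$, and $H(x)=\{1\}$ for $x>0$. Then $c_i^+\in H(\rho_i-\theta)$ and $c_i^-\in H(p_0-\rho_i)$. With $\Delta_N$ the discrete Laplacian,
\begin{equation}\label{eq:drift}
\mathcal L_N\eta_i=DN^2\Delta_N\eta_i+R_i(\eta),\qquad R_i=\beta(1-2\eta_i)+(1-\eta_i)c_i^+-\eta_ic_i^- .
\end{equation}

\section{Main results}

Let $\pi^N_t=N^{-d}\sum_i\eta_i(t)\delta_{i/N}$. We identify a function $u$ on $\bbX$ with the measure $u(x)\dd x$. Fix a sequence $(\phi_k)$ in $C_c^\infty(\bbX)$ such that $\dist(\mu,\nu)=\sum_k2^{-k}\min(1,|\langle\mu-\nu,\phi_k\rangle|)$ metrizes vague convergence. For paths, put $\dist_\tau(\mu,\nu)=\sup_{t\le\tau}\dist(\mu_t,\nu_t)$.

\begin{assumption}\label{ass1}
$K_N\to\infty$, and $K_N^{-1}\sum_{j\in\cV_N}\delta_{j/N}$ converges weakly to a probability measure $J$ on $\bbX$.
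\end{assumption}

\begin{assumption}\label{ass2}
There is a measurable $u_0:\bbX\to[0,1]$ such that $\dist(\pi_0^N,u_0)\to0$ in probability.
\end{assumption}

\begin{remark}
If $\cV_N$ lies within distance $o(N)$ of the origin, then $J=\delta_0$, whatever its shape. On the torus, every sequence of neighborhoods with $K_N\to\infty$ satisfies Assumption \ref{ass1} along a subsequence.
\end{remark}

Write $Ju(x)=\int u(x+y)J(\mathrm dy)$ and $S_t=e^{tD\Delta}$. The limit equation is
\begin{equation}\label{eq:pde}
\partial_tu=D\Delta u+\beta(1-2u)+(1-u)A-uB,\qquad A\in H(Ju-\theta),\quad B\in H(p_0-Ju).
\end{equation}

\begin{definition}
$\Sol(u_0)$ is the set of continuous $u:(0,\infty)\times\bbX\to[0,1]$ such that
\[
u(t)=S_tu_0+\int_0^tS_{t-s}\big[\beta(1-2u)+(1-u)A-uB\big](s)\dd s
\]
for some measurable $A,B$ satisfying the inclusions in \eqref{eq:pde} almost everywhere. We set $u(0)=u_0$.
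\end{definition}

For $J=\delta_0$ this is the notion of solution used in \cite{BT}. If moreover the sets $\{u=p_0\}$ and $\{u=\theta\}$ are negligible, then \eqref{eq:pde} is the equation
\begin{equation}\label{eq:local}
\partial_tu=2\alpha\Delta u+\beta(1-2u)+g_\infty(u),\qquad g_\infty(p)=(1-p)\ind{p>\theta}-p\ind{p\le p_0}.
\end{equation}
We show in Proposition \ref{prop:extremal} that $\Sol(u_0)$ has a smallest element $\underline u$ and a largest element $\overline u$. The \emph{uniqueness time} of $u_0$ is
\[
\tau_*(u_0)=\sup\{t\ge0:\ \underline u=\overline u\text{ on }[0,t]\}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass1} and \ref{ass2} hold, on the torus or on $\bbZ^d$, and let $0<\tau<\infty$.
\begin{enumerate}
\item $\inf_{u\in\Sol(u_0)}\dist_\tau(\pi^N,u)\to0$ in probability.
\item If $\tau\le\tau_*(u_0)$, let $u$ be the unique solution on $[0,\tau]$. Then, for all $\phi\in C_c(\bbX)$ and $\eps>0$,
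\[
\lim_{N\to\infty}\bbP\Big(\sup_{t\le\tau}\big|\langle\pi^N_t,\phi\rangle-\langle u(t),\phi\rangle\big|>\eps\Big)=0 .
\]
The set $\{Ju\in\{p_0,\theta\}\}$ is negligible in $(0,\tau)\times\bbX$. In particular, $u$ solves \eqref{eq:local} if $J=\delta_0$.
\item If $\tau>\tau_*(u_0)$, there are product initial laws with the same profile $u_0$ for which $\pi^N_t$ has no limit in law for some $t\le\tau$.
\end{enumerate}
\end{theorem}

Call $u_0$ \emph{regular} if $\nabla u_0$ is bounded and uniformly continuous and, for some $c>0$, we have $|\nabla u_0|\ge c$ wherever $u_0$ is within $c$ of $\{p_0,\theta\}$. On the torus, the profiles allowed in \cite{BT} are regular.

\begin{theorem}\label{thm:time}
Let $J$ be as in Assumption \ref{ass1}.
\begin{enumerate}
\item For every measurable $u_0$, we have $\tau_*(u_0+s)=\infty$ for all but countably many of the constants $s$ such that $0\le u_0+s\le1$. For every $k\ge0$, the set $\{\tau_*=\infty\}$ is a dense $G_\delta$ in $C^k_b(\bbX;[0,1])$.
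\item If $J=\delta_0$ and $u_0$ is regular, then $\tau_*(u_0)>0$.
\item If $J=\delta_0$ and $0<p_0<p^\ell$, then for all $d$ and $\alpha$ there is a trigonometric polynomial $u_0$ with values in $(\theta,1)$ such that $\tau_*(u_0)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main}(2) and Theorem \ref{thm:time}(2) contain \cite[Theorem 3.1]{BT} and give its analogue on $\bbZ^d$. The profile in Theorem \ref{thm:time}(3) is regular. For it, the initial laws constructed in Theorem \ref{thm:main}(3) satisfy all the hypotheses of \cite{BT}. Hence that theorem does not extend to all times, and an exceptional set of profiles is unavoidable. We do not decide whether a regular profile can have $\tau_*<\infty$ when $p_0\ge p^\ell$.
\end{remark}

Now let $u_0\equiv\theta$. As observed in \cite[Section 6.2.2]{BT}, when $p^\ell<p_0<\frac12$ this profile has at least three solutions: the constant $\theta$ and
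\[
m^+(t)=1-p^\ell+(\theta-1+p^\ell)e^{-\lambda t},\qquad m^-(t)=\tfrac12+(\theta-\tfrac12)e^{-2\beta t}.
\]
The solution $m^+$ leads to a segregated state and $m^-$ to the mixed state. The choice between them is governed by the new threshold
\[
p^s=\frac{2\beta}{1+4\beta}\in\Big(p^\ell,\frac12\Big).
\]

\begin{theorem}\label{thm:select}
On the torus, let $0<T<1$, let $\cV_N$ be arbitrary with $K_N\to\infty$, and let the $\eta_i(0)$ be independent Bernoulli$(\theta)$ variables. The following limits hold in probability for every $\dist_\tau$.
\begin{enumerate}
\item Suppose $T\ne\frac12$ and $K_N=o\big(N^{4d/(d+4)}(\log N)^{-2}\big)$. Then $\pi^N\to m^+$ if $p_0>p^s$, and $\pi^N\to m^-$ if $p_0<p^s$.
\item Suppose $p_0=p^s$ and $K_N=N^{o(1)}$. Let $k_N$ be the integer such that $c_0^+=\ind{K_N\rho_0\ge k_N}$, and put
\[
e_N=\frac{1+\theta}3-(k_N-K_N\theta).
\]
Then $\pi^N\to m^+$ along any subsequence with $\liminf e_N>0$, and $\pi^N\to m^-$ along any subsequence with $\limsup e_N<0$.
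\item Suppose $T=\frac12$ and $K_N=o((\log N)^2)$. Then $\pi^N$ converges to the constant $\frac12$.
\end{enumerate}
\end{theorem}

\begin{remark}
The three ranges of $K_N$ contain the range $K_N=O(\log N)$ of \cite{BT}; we do not claim that they are optimal. If $\theta$ is irrational, then $e_N=\{K_N\theta\}-(2-\theta)/3$, where $\{\cdot\}$ is the fractional part. If in addition $K_N$ takes every large integer value, both alternatives in (2) occur, and $\pi^N$ does not converge.
\end{remark}

\subsection{Organisation of the paper}
Section \ref{sec:mart} proves Theorem \ref{thm:main}(1). Section \ref{sec:pde} studies \eqref{eq:pde} and completes the proofs of Theorems \ref{thm:main} and \ref{thm:time}. Section \ref{sec:select} proves Theorem \ref{thm:select}. The classical estimates that we use are stated in Appendix \ref{app}. Unless stated otherwise, constants $c,C>0$ depend only on $d,\alpha,\beta,T$ and $\tau$.

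\subsection{A consequence for the phase diagram}
The phase diagram conjectured in \cite[Section 3.2]{BT} has two thresholds for $p_0$, the first of which is $p^\ell$. A limit valid for all times allows us to confirm this first threshold in the following sense. We do not address the second one.

\begin{corollary}\label{cor:phase}
Let Assumption \ref{ass1} hold.
\begin{enumerate}
\item If $p_0<p^\ell$, then $\dist(\pi^N_{t_N},\frac12)\to0$ in probability for any initial laws and any $t_N\to\infty$. In particular, invariant measures concentrate on the profile $\frac12$.
\item If $p_0>p^\ell$ and $\inf u_0>\theta$, then $\tau_*(u_0)=\infty$ and $u(t)\to1-p^\ell$ uniformly as $t\to\infty$.
\end{enumerate}
\end{corollary}

\section{Martingale method}\label{sec:mart}

Let $P_t=e^{tDN^2\Delta_N}$ and $(f,g)=\sum_if_ig_i$. In view of \eqref{eq:drift}, we compare $\eta(t)$ with the random field
\[
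U^N(t)=P_t\eta(0)+\int_0^tP_{t-s}R(\eta(s))\dd s .
\]
Since $|R_i|\le1+\beta$, this field is bounded on bounded time intervals. We identify a function $f$ on $\Lambda_N$ with the step function $x\mapsto f_{\lfloor Nx\rfloor}$.

\subsection{The basic estimate}

\begin{lemma}\label{lem:mart}
For any initial law, any $\phi\in\ell^1(\Lambda_N)$ and $t\le\tau$, the variable $Z=(\phi,\eta(t)-U^N(t))$ satisfies
\[
\bbE Z^2\le C\|\phi\|_2^2,\qquad
\bbP(|Z|\ge x)\le2\exp\Big(-\frac{cx^2}{\|\phi\|_2^2+x\|\phi\|_\infty}\Big).
\]
\end{lemma}

\begin{proof}
Put $\psi_s=P_{t-s}\phi$. By \eqref{eq:drift}, $M_s=(\psi_s,\eta(s)-U^N(s))$ is a martingale on $[0,t]$, with $M_0=0$ and $M_t=Z$. Its jumps are bounded by $2\|\phi\|_\infty$, and
\[
\langle M\rangle_t\le\int_0^t\Big(DN^2\sum_{\{i,j\}:\,|i-j|=1}(\psi_s(i)-\psi_s(j))^2+(1+\beta)\|\psi_s\|_2^2\Big)\dd s .
\]
The first term of the integrand equals $\frac12\frac{\mathrm d}{\mathrm ds}\|\psi_s\|_2^2$. Hence $\langle M\rangle_t\le(\frac12+(1+\beta)t)\|\phi\|_2^2$. This gives the first bound, and \eqref{eq:bernstein} gives the second.
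\end{proof}

Taking $\phi=K^{-1}\mathbf 1_{i+\cV_N}$ we get, whatever the shape of $\cV_N$,
\begin{equation}\label{eq:rho}
\bbE\big|\rho_i(\eta(t))-\rho_i(U^N(t))\big|^2\le C/K_N .
\end{equation}
Next let $\phi\in C_c^\infty(\bbX)$ and $\phi^N_i=N^{-d}\phi(i/N)$. By Dynkin's formula,
\[
(\phi^N,\eta(t)-U^N(t))=\int_0^t\big(DN^2\Delta_N\phi^N,\eta(s)-U^N(s)\big)\dd s+M_t,
\]
where $M$ is a martingale with $\langle M\rangle_\tau=O(N^{-d})$. By Lemma \ref{lem:mart}, the integrand has second moment $O(N^{-d})$. With Doob's inequality we obtain
\begin{equation}\label{eq:piU}
\dist_\tau(\pi^N,U^N)\to0\quad\text{in probability.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(1)}

\begin{lemma}\label{lem:duhamel}
Suppose $f_n\to f$ and $g_n\to g$ weakly-$*$ in $L^\infty(\bbX)$ and $L^\infty(\bbR_+\times\bbX)$ respectively. Then
\[
S_tf_n+\int_0^tS_{t-s}g_n(s)\dd s\ \longrightarrow\ S_tf+\int_0^tS_{t-s}g(s)\dd s
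\]
locally uniformly on $(0,\infty)\times\bbX$ and for every $\dist_\tau$. The same holds with $P$ in place of $S$ on the left if $f_n,g_n$ are step functions on $\Lambda_{N_n}$ and $N_n\to\infty$.
\end{lemma}

\begin{proof}
Pointwise convergence holds because the heat kernel is integrable. The functions are locally equicontinuous for $t>0$, and their integrals against $\phi\in C_c^\infty$ are equi-Lipschitz on $[0,\tau]$. This proves the first claim. The equi-Lipschitz property also holds with $P$, so the second claim follows from \eqref{eq:lclt}.
\end{proof}

Realize all the processes on one probability space. Every subsequence has a further subsequence along which, almost surely, $\pi_0^N\to u_0$, \eqref{eq:piU} holds for all $\tau$, and $\rho(\eta)-\rho(U^N)\to0$ in $L^2_{\rm loc}(\bbR_+\times\bbX)$. The last point uses \eqref{eq:rho}. Fix such a realization. It suffices to show that any subsequence has a further one along which $\pi^N$ converges, for every $\dist_\tau$, to an element of $\Sol(u_0)$.

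By weak-$*$ compactness we may assume that the space-time step functions $\eta$, $(1-\eta)c^+$ and $\eta c^-$ converge weakly-$*$ to $v$, $v^+$ and $v^-$. These satisfy $0\le v^+\le1-v$ and $0\le v^-\le v$. By Lemma \ref{lem:duhamel}, $U^N$ converges to
\[
u(t)=S_tu_0+\int_0^tS_{t-s}\big[\beta(1-2v)+v^+-v^-\big](s)\dd s .
\]
By \eqref{eq:piU}, $\dist_\tau(\pi^N,u)\to0$, and therefore $v=u$.

The convergence of $U^N$ is locally uniform for $t>0$, so Assumption \ref{ass1} gives $\rho(U^N)\to Ju$ pointwise. Hence $\rho(\eta)\to Ju$ in $L^2_{\rm loc}$. It follows that, locally in measure, $c^+\to1$ on $\{Ju>\theta\}$ and $c^+\to0$ on $\{Ju<\theta\}$. Thus $v^+=1-u$ on the first set and $v^+=0$ on the second, while $0\le v^+\le1-u$ everywhere. This means that $v^+=(1-u)A$ with $A\in H(Ju-\theta)$. In the same way $v^-=uB$ with $B\in H(p_0-Ju)$. So $u\in\Sol(u_0)$. \qed

\medskip
Every measurable $u_0$ is the profile of a sequence of product laws. The proof therefore also shows that $\Sol(u_0)\ne\emptyset$.

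\section{Existence and uniqueness for the limit equation}\label{sec:pde}

\subsection{Comparison and extremal solutions}
The reaction term in \eqref{eq:pde} is bounded by $1+\beta$. It equals $\beta-\lambda u+[u(1-B)+(1-u)A]$, and the bracket lies in $[0,1]$. Hence every solution satisfies
\begin{equation}\label{eq:apriori}
p^\ell(1-e^{-\lambda t})\le u(t)-e^{-\lambda t}S_tu_0\le(1-p^\ell)(1-e^{-\lambda t}).
\end{equation}
In particular $0<u<1$ for $t>0$. By the semigroup property, solutions can be shifted in time and concatenated.

\begin{lemma}\label{lem:compact}
Let $u_0^n\to u_0$ weakly-$*$ and $u^n\in\Sol(u_0^n)$. A subsequence of $(u^n)$ converges to an element of $\Sol(u_0)$, locally uniformly for $t>0$ and for every $\dist_\tau$.
\end{lemma}

\begin{proof}
Extract weak-$*$ limits of the reaction terms and of $A^n,B^n$. By Lemma \ref{lem:duhamel}, $u^n$ converges in the stated sense to some $u$, and then $Ju^n\to Ju$ pointwise. So the products $u^nA^n$ and $u^nB^n$ pass to the limit, and the limits of $A^n,B^n$ satisfy the inclusions.
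\end{proof}

If $u,u'$ are solutions with coefficients $A,B$ and $A',B'$, then $z=u'-u$ satisfies
\begin{equation}\label{eq:diff}
\partial_tz-D\Delta z=-(2\beta+A+B)z+(1-u')(A'-A)+u'(B-B').
\end{equation}

\begin{lemma}\label{lem:compare}
If $u_0'\ge u_0+\eps$ with $\eps>0$, then $u'(t)\ge u(t)+\eps e^{-(2\beta+2)t}$ for all $t>0$, all $u\in\Sol(u_0)$ and all $u'\in\Sol(u_0')$.
\end{lemma}

\begin{proof}
We have $\|z(t+s)-S_sz(t)\|_\infty\le2(1+\beta)s$. So if $\inf z(t)>0$, then $z>0$ for a short time after $t$. Let $(0,t_1)$ be the maximal interval on which $z>0$. On it $Ju'>Ju$, so $A'\ge A$ and $B'\le B$. By \eqref{eq:diff}, $\partial_tz-D\Delta z\ge-(2\beta+2)z$, which gives the claimed bound on $(0,t_1)$. If $t_1$ were finite, the bound would hold at $t_1$ by continuity, contradicting maximality.
\end{proof}

For $\delta>0$ define two smooth profiles with values in $[0,1]$:
\[
u_0^{-,\delta}=e^{-\lambda\delta}S_\delta u_0,\qquad u_0^{+,\delta}=e^{-\lambda\delta}S_\delta u_0+1-e^{-\lambda\delta}.
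\]

\begin{proposition}\label{prop:extremal}
$\Sol(u_0)$ has a largest element $\overline u$ and a smallest element $\underline u$. As $\delta\to0$, every choice of $u^{+,\delta}\in\Sol(u_0^{+,\delta})$ converges to $\overline u$, and every choice of $u^{-,\delta}\in\Sol(u_0^{-,\delta})$ converges to $\underline u$. Moreover:
\begin{itemize}
\item $\overline u$ solves \eqref{eq:pde} with $A=\ind{J\overline u\ge\theta}$ and $B=\ind{J\overline u<p_0}$;
\item $\underline u$ solves \eqref{eq:pde} with $A=\ind{J\underline u>\theta}$ and $B=\ind{J\underline u\le p_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u\in\Sol(u_0)$. By \eqref{eq:apriori}, $u_0^{+,\delta}\ge u(\delta)+p^\ell(1-e^{-\lambda\delta})$. Lemma \ref{lem:compare} gives $u^{+,\delta}(t)>u(t+\delta)$ for all $t$. By Lemma \ref{lem:compact}, the family $u^{+,\delta}$ has limit points as $\delta\to0$, and they belong to $\Sol(u_0)$. Each of them dominates every $u$, so there is only one, which we call $\overline u$.

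Taking $u=\overline u$ in the strict inequality, the coefficients of $u^{+,\delta}$ satisfy
\[
A^\delta(t)\ge\ind{J\overline u(t+\delta)\ge\theta},\qquad B^\delta(t)\le\ind{J\overline u(t+\delta)<p_0}.
\]
Translations are continuous in $L^1_{\rm loc}$, so the weak-$*$ limits satisfy these inequalities with $\delta=0$. The inclusions in \eqref{eq:pde} turn them into equalities. The argument for $\underline u$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2),(3) and of Corollary \ref{cor:phase}}

Let $\tau\le\tau_*(u_0)$. All solutions coincide on $[0,\tau]$, so the convergence follows from part (1). Subtracting the two equations in Proposition \ref{prop:extremal} gives
\[
(1-u)\ind{Ju=\theta}+u\ind{Ju=p_0}=0\quad\text{a.e.\ on }(0,\tau)\times\bbX .
\]
Since $0<u<1$, both level sets are negligible. This proves (2).

Let $\tau>\tau_*(u_0)$. For fixed $\delta$, start from the product law with parameters $u_0^{+,\delta}(i/N)$. By part (1), $\pi^N$ approaches $\Sol(u_0^{+,\delta})$. By Proposition \ref{prop:extremal} and a diagonal argument, there are $\delta_N\to0$ such that $\dist_\tau(\pi^N,\overline u)\to0$ in probability when the parameters are $u_0^{+,\delta_N}(i/N)$. In the same way we find product laws for which the limit is $\underline u$. Use the first laws for even $N$ and the second for odd $N$. Assumption \ref{ass2} holds, while $\overline u(t)\neq\underline u(t)$ for some $t\le\tau$. This proves (3). Note that if $u_0\in C^1(\bbT^d;(0,1))$, the profiles $u_0^{\pm,\delta_N}$ converge uniformly, stay away from $0$ and $1$, and have bounded gradients, as required in \cite{BT}. \qed

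\begin{proof}[Proof of Corollary \ref{cor:phase}]
Let $p_0<p^\ell$. By \eqref{eq:apriori}, all solutions take values in $(p_0,\theta)$ after a time that does not depend on $u_0$. From then on $A=B=0$. So solutions converge to $\frac12$ uniformly in space and in $u_0$. Every sequence of deterministic configurations satisfies Assumption \ref{ass2} along a subsequence. Hence, by Theorem \ref{thm:main}(1), for each $\eps>0$ there is $t$ such that
\[
\sup_\eta\bbP_\eta\big(\dist(\pi^N_t,\tfrac12)>\eps\big)\to0 .
\]
The Markov property at time $t_N-t$ gives (1).

Let $p_0>p^\ell$ and $\theta<m<\inf u_0$. The function $1-p^\ell+(m-1+p^\ell)e^{-\lambda t}$ stays above $\theta$, and it is a solution. By Lemma \ref{lem:compare}, every $u\in\Sol(u_0)$ dominates it. So $A=1$, $B=0$, and $u$ solves the linear equation $\partial_tu=D\Delta u+\lambda(1-p^\ell-u)$. This gives (2).
\end{proof}

\subsection{Generic uniqueness: proof of Theorem \ref{thm:time}(1)}
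Fix a positive integrable function $w$ on $\bbX$. Put $I(u)=\int_0^\infty\int e^{-t}u(t,x)w(x)\dd x\dd t$. Then $\tau_*(u_0)=\infty$ if and only if $I(\underline u)=I(\overline u)$.

Let $\underline u^s,\overline u^s$ be the extremal solutions for $u_0+s$. If $s<s'$, Lemma \ref{lem:compare} gives $\overline u^s<\underline u^{s'}$. So the open intervals $(I(\underline u^s),I(\overline u^s))$ are pairwise disjoint, and at most countably many are nonempty.

Applying this to $(1-2\eps)u_0+\eps$ shows that $\{\tau_*=\infty\}$ is dense in $C_b^k(\bbX;[0,1])$. By Lemma \ref{lem:compact}, the nonnegative map $u_0\mapsto I(\overline u)-I(\underline u)$ is upper semicontinuous. Its zero set is therefore a $G_\delta$. \qed

\subsection{Regular profiles: proof of Theorem \ref{thm:time}(2)}
This is the argument of \cite[Section 6.2.2]{BT}, where it is credited to Gianni and Deguchi. We include it in order to cover $\bbR^d$. Let $z=\overline u-\underline u$ and $e(t)=\sup_{s\le t}\|z(s)\|_\infty$, so that $e(t)\le Ct$. Let $E_s$ be the set where $\underline u(s)$ is within $e(s)$ of $\{p_0,\theta\}$. Outside $E_s$ the two solutions have the same coefficients. So \eqref{eq:diff} gives $z(t)\le\int_0^tS_{t-s}\mathbf 1_{E_s}\dd s$.

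Since $\|\nabla S_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$, we have $\underline u(s)\to u_0$ in $C_b^1$ as $s\to0$. Tile $\bbR^d$ by cubes of a small fixed side, lifting to $\bbR^d$ in the periodic case. For small $s$, on each cube that meets $E_s$ one partial derivative of $\underline u(s)$ is bounded away from zero, uniformly over the cubes. Within the cube, $E_s$ meets each line in that direction in a set of length at most $Ce(s)$, where $C$ now depends on $u_0$. Bound the corresponding factor of the Gaussian kernel by its supremum on the cube, and sum over the cubes. This gives $\|S_{t-s}\mathbf 1_{E_s}\|_\infty\le Ce(s)(t-s)^{-1/2}$. Thus $e(t)\le C\sqrt t\,e(t)$, and $e(t)=0$ for small $t$. \qed

\subsection{Loss of uniqueness: proof of Theorem \ref{thm:time}(3)}
Solutions on $\bbT^1$ give solutions on $\bbT^d$ and on $\bbR^d$, so we take $\bbX=\bbT^1$. Put $a=\lambda(p^\ell-p_0)>0$. The reaction term in \eqref{eq:pde} equals $-a-\lambda(u-\theta)-(1-u)(1-A)-uB$. Hence every solution satisfies
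\begin{equation}\label{eq:sub}
\partial_tu-D\partial_x^2u\le-a-\lambda(u-\theta)-p_0\ind{u<\theta}.
\end{equation}

\emph{Step 1: a solution that touches the threshold and rebounds.} Let $k\in2\pi\mathbb N$ be large. Let $w$ be the trigonometric polynomial in $x$ that solves $\partial_tw=D\partial_x^2w-\lambda w-a$ for all $t\in\bbR$, with
\[
w(0,x)=\frac a{Dk^2}\Big[(1-\cos kx)+(1-\cos kx)^2\Big].
\]
At $(0,0)$ we have $D\partial_x^2w=a$ and $D\partial_x^4w=5ak^2$. Therefore, at this point,
\[
w=\partial_xw=\partial_tw=\partial_t\partial_xw=0,\qquad \partial_t^2w=a(5Dk^2-\lambda)>0 .
\]
So the zeros of $w(0,\cdot)$ are strict local minima of $w$ in space-time. Take $k$ such that also $6a/(Dk^2)<p_0$. For small $t_0>0$ we then have $0\le w<p_0$ on $[-t_0,t_0]\times\bbT^1$, and $w$ vanishes there only at time $0$. Thus $\theta+w$ solves \eqref{eq:pde} on $[-t_0,t_0]$ with $A=1$ and $B=0$. We take $u_0=\theta+w(-t_0,\cdot)$.

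\emph{Step 2: a second solution after the contact.} For small $\eps>0$ let $u^\eps\in\Sol(\theta+w(0,\cdot)-\eps)$. By \eqref{eq:sub},
\begin{equation}\label{eq:ignite}
u^\eps(t)-\theta\le w(t)-p_0\int_0^te^{-\lambda(t-s)}S_{t-s}\ind{u^\eps(s)<\theta}\dd s .
\end{equation}
Let $L\in(0,1)$ and $0<t\le L^2$. Suppose that
\begin{equation}\label{eq:parabola}
u^\eps(s,y)<\theta\quad\text{whenever }s<t\text{ and }|y|\le L\sqrt s .
\end{equation}
This holds for small $t$, because $u^\eps$ is continuous up to time $0$ and $u^\eps(0,0)=\theta-\eps$.

Let $|x|\le L\sqrt t$. For $s\in[t/4,t/2]$, the kernel of $S_{t-s}$ centered at $x$ gives mass at least $cL$ to $[-L\sqrt s,L\sqrt s]$. Also $w(t,x)\le C(x^2+t^2)\le2CL^2t$, where $C$ depends on $k$. So \eqref{eq:ignite} yields
\[
u^\eps(t,x)-\theta\le(2CL^2-c'L)t\le-c'Lt/2,
\]
provided that $L$ is small. The choice of $L$ does not depend on $\eps$. By continuity, \eqref{eq:parabola} and this bound persist up to $t=L^2$.

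Let $\eps\to0$. Lemma \ref{lem:compact} gives a solution from $\theta+w(0,\cdot)$ that is below $\theta$ at $x=0$ for all small $t>0$. It differs from $\theta+w$. Concatenating it with $\theta+w$ on $[-t_0,0]$, we obtain $\tau_*(u_0)\le t_0$. \qed

\section{Selection at the threshold density}\label{sec:select}

We work under the hypotheses of Theorem \ref{thm:select}. Write
\[
R_i=\beta-\lambda\eta_i+\Theta_i(\eta),\qquad \Theta_i=\eta_i(1-c_i^-)+(1-\eta_i)c_i^+ .
\]
Since $c_i^+c_i^-=0$, the function $\Theta_i$ is nondecreasing in $\eta$. Also $\Theta_i(1-\eta)=1-\Theta_i(\eta)$.

Let $\nu_m$ be the Bernoulli product measure with parameter $m$, which may be a constant or a function on $\Lambda_N$. For $m\in[0,1]$ put $F_K(m)=\nu_m(\Theta_0)$, and extend $F_K$ by constants outside $[0,1]$. Let
\[
f_K(m)=\beta-\lambda m+F_K(m).
\]
The function $F_K$ is nondecreasing. By \eqref{eq:binomial}, it is $C\sqrt K$-Lipschitz. We use the scales
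\[
h=N^{-2d/(d+4)},\qquad \zeta=\sqrt K\,h\log N,\qquad \eps=\zeta^{1/(2d)} .
\]
They are chosen so that $(N\sqrt h)^{-d}=h^2$. In all three cases of the theorem $\zeta\to0$, and we assume $\zeta\le1$.

\subsection{The reaction term after a short time}

\begin{lemma}\label{lem:step}
For every initial configuration $\eta$ and every site $i$,
\[
F_K(\min P_h\eta)-C\eps\le\bbE_\eta\big[\Theta_i(\eta(h))\big]\le F_K(\max P_h\eta)+C\eps .
\]
\end{lemma}

\begin{proof}
By translation invariance and the symmetry $\eta\mapsto1-\eta$, it is enough to prove the lower bound for $i=0$.

\emph{Step 1: smoothing.} Let $X=K\rho_0$. There are integers $k_-\le k_+$, within $1$ of $Kp_0$ and $K\theta$ respectively, such that
\[
\Theta_0=\eta_0\ind{X\ge k_-}+(1-\eta_0)\ind{X\ge k_+}.
\]
Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $L=\eps\sqrt K$. Define $G$ by replacing $\ind{X\ge k_\pm}$ with $\psi((X-k_\pm+1)/L)$ in this formula. Then $G$ is nondecreasing and $G\le\Theta_0$. The two functions differ for at most $2L$ values of $X$. By \eqref{eq:binomial},
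\begin{equation}\label{eq:smooth}
\nu_m(G)\ge F_K(m)-C\eps\quad\text{for all constant }m\in[0,1].
\end{equation}
Write $\partial_xG=G|_{\eta_x=1}-G|_{\eta_x=0}$ and $\omega=\mathbf 1_{\{0\}}+CL^{-1}\mathbf 1_{\cV_N}$. If $C$ is large enough, then
\[
|\partial_xG|\le\omega(x),\qquad|\partial_x\partial_yG|\le\omega(x)\omega(y)\quad(x\ne y).
\]

\emph{Step 2: removing the flips.} Let $\xi(t)$ be the pure stirring process started from $\eta$, and $Q_t$ its semigroup. Use the same exchanges for $\eta(t)$ and $\xi(t)$, and generate the flips by thinning Poisson clocks of rate $1+\beta$. Then $\eta_x(h)=\xi_x(h)$ unless the stirring path ending at $x$ meets a ring of these clocks. That event has probability at most $(1+\beta)h$. Hence
\begin{equation}\label{eq:noflip}
\big|\bbE_\eta G(\eta(h))-Q_hG(\eta)\big|\le Ch\|\omega\|_1\le C\zeta/\eps\le C\eps .
\end{equation}

\emph{Step 3: comparison with a product measure.} For any function $\Phi$, the map $m\mapsto\nu_m(\Phi)$ is affine in each coordinate. Therefore
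\[
\nu_m\big(\Phi(\eta^{xy})-\Phi(\eta)\big)=(m_y-m_x)\,\nu_m(\partial_x\Phi-\partial_y\Phi)-(m_x-m_y)^2\,\nu_m(\partial_x\partial_y\Phi).
\]
Take $m(s)=P_s\eta$ and differentiate $\nu_{m(s)}(Q_{h-s}G)$ in $s$. The first-order terms cancel, and we get
\begin{equation}\label{eq:interp}
\nu_{m(h)}(G)-Q_hG(\eta)=\int_0^hDN^2\!\!\sum_{\{x,y\}:\,|x-y|=1}\!\!\big(m_x(s)-m_y(s)\big)^2\,\nu_{m(s)}\big(\partial_x\partial_yQ_{h-s}G\big)\dd s .
\end{equation}
Stirring permutes the coordinates. So if $X_r,Y_r$ are the stirring paths started at $x,y$, then \eqref{eq:liggett} gives
\[
|\partial_x\partial_yQ_rG|\le\bbE[\omega(X_r)\omega(Y_r)]\le P_r\omega(x)\,P_r\omega(y).
\]
The sum of the right side over the edges is at most $d\|P_r\omega\|_2^2$. By \eqref{eq:kernel},
\[
\|P_r\omega\|_2^2\le C\Big(1+\frac K{L^2}\Big)\min\big(1,K(N\sqrt r)^{-d}\big),\qquad
N^2\big(m_x(s)-m_y(s)\big)^2\le C\min(N^2,s^{-1}).
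\]
Thus the modulus of \eqref{eq:interp} is at most
\[
\frac C{\eps^2}\int_0^h\min(N^2,s^{-1})\min\big(1,K(N\sqrt{h-s})^{-d}\big)\dd s
\le\frac C{\eps^2}\Big(Kh^2\log N+(Kh^2)^{1/d}\Big).
\]
Here the first term comes from $s\le h/2$. The second comes from $s\ge h/2$, where we used $\min(1,x)\le x^{1/d}$. The last expression is at most $C\zeta^{2/d}\eps^{-2}\le C\eps$.

Finally, $\nu_{m(h)}(G)\ge\nu_{\min m(h)}(G)$ because $G$ is nondecreasing. Together with $G\le\Theta_0$, \eqref{eq:smooth} and \eqref{eq:noflip}, this proves the lemma.
\end{proof}

\subsection{Comparison with an ordinary differential equation}

\begin{proposition}\label{prop:ode}
There are constants $C_1,C_2$ with the following property. Put $r=h\log N/\eps$, and let $y^\pm$ solve
\[
\dot y^\pm=f_K(y^\pm)\pm C_1\eps,\qquad y^\pm(0)=\theta .
\]
With probability tending to one, the field $Y=P_hU^N$ satisfies
\[
y^-(t)-C_2r<Y_i(t)<y^+(t)+C_2r\qquad\text{for all $i$ and all }t\le\tau .
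\]
\end{proposition}

\begin{proof}
Note that $\sqrt K\,r=\zeta/\eps\le\eps$. From the definition of $U^N$,
\begin{equation}\label{eq:Y}
Y(t)=e^{-\lambda t}P_tY(0)+\int_0^te^{-\lambda(t-s)}P_{t-s}\Big[\beta+P_h\Theta(\eta(s))-\lambda\big(P_h\eta(s)-Y(s)\big)\Big]\dd s .
\end{equation}
Let $(\mathcal F_s)$ be the natural filtration. For $s\ge h$ put $\bar\Theta(s)=\bbE[\Theta(\eta(s))\mid\mathcal F_{s-h}]$. Call a time $s$ \emph{good} if $\|P_h\eta(s)-Y(s)\|_\infty\le h\log N$. We claim that the following hold with probability tending to one.
\begin{enumerate}
\item[(a)] $\|Y(0)-\theta\|_\infty\le h\log N$.
\item[(b)] The times in $[0,\tau]$ that are not good have Lebesgue measure at most $h$.
\item[(c)] For all $t\in[h,\tau]$, the field $I(t)=\int_h^te^{-\lambda(t-s)}P_{t+h-s}\big[\Theta(\eta(s))-\bar\Theta(s)\big]\dd s$ satisfies the bound $\|I(t)\|_\infty\le C\sqrt{th\log N}$.
\end{enumerate}
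The kernel of $P_h$ is bounded by $Ch^2$, and so is the square of its $\ell^2$ norm. Hoeffding's inequality and a union bound give (a). By Lemma \ref{lem:mart}, a fixed time fails to be good with probability at most $2N^de^{-c(\log N)^2}$. Fubini's theorem and Markov's inequality give (b).

For (c), let $t=nh$ and write $s=\sigma+jh$ with $\sigma\in[0,h)$. For fixed $\sigma$ and a fixed site, the values of the integrand for $j=1,\dots,n-1$ are martingale differences bounded by $1$. By \eqref{eq:azuma} and Jensen's inequality in $\sigma$,
\[
\bbE\, e^{\gamma I_i(t)}\le e^{\gamma^2th/2}\qquad(\gamma\in\bbR).
\]
A union bound over $i$ and $n$ gives (c) at the times $nh$. For $t\in[nh,(n+1)h]$ we have $\|I(t)\|_\infty\le\|I(nh)\|_\infty+h$, which proves (c).

Assume (a)--(c). Since $\sqrt{th\log N}\le\eps t+r$, equation \eqref{eq:Y} gives
\begin{equation}\label{eq:Ylow}
\min Y(t)\ge e^{-\lambda t}\theta+\int_{h\wedge t}^te^{-\lambda(t-s)}\big(\beta+\min\bar\Theta(s)\big)\dd s-C\eps t-Cr .
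\end{equation}
Suppose that $\min Y(s)>y^-(s)-C_2r$ for all $s<t$. For large $N$, $|\dot y^-|$ is bounded independently of $C_1$. So if $s\le t$ and $s-h$ is good, then $\min P_h\eta(s-h)\ge y^-(s)-(C_2+C)r$. The Markov property, Lemma \ref{lem:step} and the Lipschitz bound on $F_K$ now give
\[
\min\bar\Theta(s)\ge F_K(y^-(s))-C(1+C_2)\eps .
\]
The remaining times $s\le t$ have measure at most $2h$. Insert this in \eqref{eq:Ylow} and compare with the Duhamel formula for $y^-$. We obtain
\[
\min Y(t)\ge y^-(t)+\big(C_1-C(1+C_2)\big)\eps\int_0^te^{-\lambda(t-s)}\dd s-Cr,
\]
where $C$ does not depend on $C_1$ or $C_2$. Choose $C_2>C$ and then $C_1=C(1+C_2)$. The strict lower bound then holds at time $t$ as well. Since $Y$ is continuous in time, it holds on $[0,\tau]$. The upper bound is proved in the same way, with the inequalities reversed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:select}}
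Since $h\to0$, \eqref{eq:piU} implies $\dist_\tau(\pi^N,Y)\to0$ in probability. By Proposition \ref{prop:ode}, it is enough to show that $y^+$ and $y^-$ both converge uniformly on $[0,\tau]$ to the stated limit. For $m\in[0,1]$,
\[
f_K(m)=\beta(1-2m)+(1-m)\nu_m(c_0^+)-m\,\nu_m(c_0^-).
\]
So $f_K(m)\to\beta(1-2m)+g_\infty(m)$ locally uniformly on $[0,1]\setminus\{p_0,\theta\}$.

\emph{Proof of (1).} Here $p_0<\theta$, and $\nu_\theta(c_0^-)$ is exponentially small in $K$. By the central limit theorem,
\[
f_K(\theta)\to\frac{p_0}2-\beta(1-2p_0)=\frac{1+4\beta}2\,(p_0-p^s).
\]
Suppose $p_0>p^s$. Since $f_K(m)+\lambda m$ is nondecreasing, there is $\delta_0>0$ such that $f_K\ge c$ on $[\theta,\theta+\delta_0]$ for large $N$. For each $\delta\le\delta_0$, both $y^\pm$ therefore reach $\theta+\delta$ within time $C\delta$. Afterwards they follow, up to $o(1)$, the equation $\dot m=\lambda(1-p^\ell-m)$, whose solution stays away from the thresholds. Letting $\delta\to0$ gives $y^\pm\to m^+$. If $p_0<p^s$, the same argument on $[\theta-\delta_0,\theta]$, with the equation $\dot m=\beta(1-2m)$, gives $y^\pm\to m^-$.

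\emph{Proof of (2).} Now $\beta(1-2p_0)=p_0/2$. By \eqref{eq:edgeworth},
\[
f_K(\theta)=p_0\Big(\nu_\theta(c_0^+)-\frac12\Big)-\theta\,\nu_\theta(c_0^-)=\frac{p_0\,e_N}{\sqrt{2\pi K\theta(1-\theta)}}+o(K^{-1/2}).
\]
Since $K=N^{o(1)}$, we have $\eps\le N^{-c}=o(K^{-1/2})$. By the local limit theorem, $f_K'\ge c\sqrt K$ on the interval $|m-\theta|\le K^{-1/2}$.

Suppose $\liminf e_N>0$. As long as $x=y^\pm-\theta$ lies in $[0,K^{-1/2}]$, it satisfies
\[
\dot x\ge c'K^{-1/2}+c\sqrt K\,x
\]
for some $c'>0$. So $x$ reaches $K^{-1/2}$ in time $O(K^{-1/2}\log K)$. At that point $f_K(y^\pm)\ge c$, and the proof of (1) gives $y^\pm\to m^+$. The case $\limsup e_N<0$ is symmetric and gives $m^-$.

\emph{Proof of (3).} By symmetry $f_K(\frac12)=0$. Gronwall's inequality gives $|y^\pm(t)-\frac12|\le C\eps\,e^{C\sqrt K}$ for $t\le\tau$. This tends to zero, because $\eps\le N^{-c}$ and $\sqrt K=o(\log N)$. \qed

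\appendix
\section{Classical estimates}\label{app}

\paragraph{Martingales.} Let $M$ be a martingale with $M_0=0$, jumps bounded by $b$, and predictable bracket $\langle M\rangle_t\le v$. Then \cite[Lemma 2.1]{vdG}
\begin{equation}\label{eq:bernstein}
\bbP(|M_t|\ge x)\le2\exp\Big(-\frac{x^2}{2(v+bx)}\Big).
\end{equation}
If $d_1,\dots,d_n$ are martingale differences with $|d_j|\le1$, the Azuma--Hoeffding bound is
\begin{equation}\label{eq:azuma}
\bbE\, e^{\gamma(d_1+\dots+d_n)}\le e^{n\gamma^2/2}.
\end{equation}

\paragraph{Random walk.} The following are standard consequences of the local limit theorem and of its gradient version \cite[Chapter 2]{LL}. For $0<t\le1$ and $|x-y|=1$,
\begin{equation}\label{eq:kernel}
\|P_tf\|_\infty\le C(N\sqrt t)^{-d}\|f\|_1,\qquad |P_tf(x)-P_tf(y)|\le\frac{C\|f\|_\infty}{N\sqrt t}.
\end{equation}
Uniformly for $t$ in compact subsets of $(0,\infty)$, and with the supremum taken over step functions,
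\begin{equation}\label{eq:lclt}
\sup_{\|f\|_\infty\le1}\|P_tf-S_tf\|_\infty\to0\qquad(N\to\infty).
\end{equation}

\paragraph{Stirring.} Let $X_r,Y_r$ be the stirring paths started at distinct sites $x,y$, and let $\omega$ be bounded. Liggett's inequality \cite[Proposition VIII.1.7]{Li} gives
\begin{equation}\label{eq:liggett}
\bbE[\omega(X_r)\omega(Y_r)]\le P_r\omega(x)\,P_r\omega(y).
\end{equation}

\paragraph{Binomial law.} Let $X$ be binomial with parameters $(K,m)$. If $k/K$ stays in a compact subset of $(0,1)$, Stirling's formula gives, uniformly in $m\in[0,1]$,
\begin{equation}\label{eq:binomial}
\bbP(X=k)\le\frac C{\sqrt K},\qquad 0\le\frac{\mathrm d}{\mathrm dm}\bbP(X\ge k)\le C\sqrt K .
\end{equation}
Let $m=\theta\in(0,1)$ be fixed, and let $k$ be an integer with $|k-K\theta|\le1$. The Edgeworth expansion for lattice laws \cite[Section XVI.4]{Fe}, evaluated at the midpoint $k-\frac12$, gives
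\begin{equation}\label{eq:edgeworth}
\bbP(X\ge k)=\frac12-\frac{k-\frac12-K\theta+\frac16(1-2\theta)}{\sqrt{2\pi K\theta(1-\theta)}}+o(K^{-1/2}).
\end{equation}

\end{document}
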